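# Sortable elements for quivers with cycles: a short proof by exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading and Speyer extended the theory of sortable elements to arbitrary orientations of a Coxeter diagram. Their key theorem says that the acyclic sets of generators whose Coxeter elements lie below a given element in weak order form an antimatroid. We prove this in under a page from the exchange condition, with no root system. We then deduce their projection, lattice and cone theorems. The original deduction cites the acyclic case from a long earlier paper. We prove that case too, so only textbook facts about Coxeter groups are assumed.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite. Write $\ell$ for length and $\le$ for the right weak order: $u\le w$ if $\ell(w)=\ell(u)+\ell(u^{-1}w)$. For $s\in S$, the relation $s\le w$ means $\ell(sw)<\ell(w)$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, and let $w_J$ be the greatest element of $W_J$ below $w$.

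Fix any orientation $\Omega$ of the Coxeter diagram. Thus for each noncommuting pair $s,t\in S$, exactly one of the arrows $s\to t$ and $t\to s$ is present. A set $I\subseteq S$ is *acyclic* if it contains no directed cycle. In that case let $c_I$ be the product of its elements, with $t$ before $s$ whenever $s\to t$. Put
$$
L(w)=\{I\subseteq S:\ I\text{ is acyclic and }c_I\le w\},\qquad J(w)=\bigcup_{I\in L(w)}I .
$$

**Theorem 1** ([RS1, Theorem 1.8 and Proposition 1.7]). *For every $w\in W$, the family $L(w)$ is an antimatroid. That is, $\emptyset\in L(w)$, and if $Y,Z\in L(w)$ with $Z\not\subseteq Y$, then $Y\cup\{r\}\in L(w)$ for some $r\in Z\setminus Y$. The set $J(w)$ is the greatest member of $L(w)$.*

Theorem 1 makes the following definitions possible. Put $w_1=w$, $J_i=J(w_i)$ and $w_{i+1}=c_{J_i}^{-1}w_i$. Then $w=c_{J_1}c_{J_2}\cdots$, with lengths adding. The element $w$ is *$\Omega$-sortable* if $J_1\supseteq J_2\supseteq\cdots$. Define $\pi^\Omega(e)=e$ and, for $w\ne e$,
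$$
\pi^\Omega(w)=c_J\,\pi^\Omega(c_J^{-1}w_J),\qquad J=J(w).
$$

Fix a reduced word for each $c_I$. Let $v=c_{J_1}c_{J_2}\cdots$ be $\Omega$-sortable, and let $r\in S$ be such that $I=J(v)\cup\{r\}$ is acyclic. Write $v$ as a subword of $c_Ic_Ic_I\cdots$, using the letters of $J_i$ in the $i$th copy. Let $x_r$ be the product of the letters used before the first unused $r$.

**Theorem 2** ([RS1, statements 1.1–1.6 and Theorem 4.1]).

- (a) *$\pi^\Omega(w)$ is the greatest $\Omega$-sortable element below $w$. Hence $\pi^\Omega$ is order-preserving and idempotent, and its fixed points are the $\Omega$-sortable elements.*
- (b) *The $\Omega$-sortable elements are closed under nonempty meets and all existing joins.*
- (c) *$\pi^\Omega$ preserves nonempty meets and all existing joins.*
- (d) *For $\Omega$-sortable $v$, we have $\pi^\Omega(w)=v$ if and only if $r\not\le x_r^{-1}w$ for every $r$ such that $J(v)\cup\{r\}$ is acyclic.*

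For any choice of Cartan matrix, $r\not\le x_r^{-1}w$ says that the root $x_r\alpha_r$ is nonnegative on the chamber $wD$. So the condition in (d) is the condition $wD\subseteq\operatorname{Cone}_\Omega(v)$ of [RS1].

### Previous proofs

The only earlier proof of these theorems in full generality that I know is that of Reading and Speyer [RS1]. For Theorem 1, they reduce the antimatroid axioms to local conditions, which they check using Pilkington's characterization of inversion sets. To exclude cycles, they expand certain roots as sums over directed paths and bound the coefficients. This gives two inversions that generate an infinite dihedral group, a contradiction.

For Theorem 2, they reduce to five results on the acyclic case [RS2, Proposition 3.13 and Theorems 6.1, 6.3, 7.1, 7.3]. Those results extend Reading's work on finite groups [R1, R2].

Other methods cover special cases. For the cyclically oriented diagram of the affine symmetric group, the existence of a greatest member of $L(w)$ is implicit in Lam [L, Theorem 13]. Denton [D, Corollary 18] proves it directly. For Weyl groups of acyclic quivers, sortable elements and the projection have interpretations in terms of torsion pairs [IT, MT].

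### What is new

The theorems are Reading and Speyer's. The contribution of this paper is the proofs.

1. **Theorem 1 by exchange (Section 2).** We show that $J(w)$ is acyclic by considering a shortest counterexample $w$. This removes the root system, Pilkington's theorem, the path formula, the coefficient estimates and the local axioms.
2. **Theorem 2 without citing the acyclic theory (Sections 3 and 4).** Section 3 reduces to the acyclic case, along the lines of [RS1]. Section 4 proves that case from one sign rule for the Euler form. It does not use aligned elements or generalized rank-two parabolic subgroups. Monotonicity is proved on its own, and the cone theorem then takes a few lines.

Section 4 borrows several ideas. The recursion and the induction on length and rank are Reading's [R1, R2]. The Euler form, the recognition of sortable elements by the order of their inversions, and the outline of the arguments for meets and joins follow [RS2].

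## 2. Proof of Theorem 1

A *sink* of $I\subseteq S$ is an element of $I$ with no arrow to another element of $I$. We use three standard facts, in which $s\in S$.

**(F1)** *For acyclic $I$, we have $s\le c_I$ if and only if $s$ is a sink of $I$. In that case $c_I=s\,c_{I\setminus\{s\}}$.*

Indeed, a word with distinct letters is reduced, and the only braid moves that apply to it are commutations [BB, Theorem 3.3.1].

**(F2)** *If $s\le w$ and $s\not\le u$, then $u\le sw$ if and only if $su\le w$.*

Both conditions say that $\ell(w)=1+\ell(u)+\ell(u^{-1}sw)$.

**(F3)** *If $s\le w$, $s\not\le u$ and $u\le w$, then $u\le sw$.*

Take a reduced word for $w$ that begins with one for $u$. By the exchange condition, deleting some letter gives a reduced word for $sw$. That letter is not in the prefix $u$, because $\ell(su)>\ell(u)$.

Together these facts give the following rule. *If $s\le w$ and $I\in L(w)$, then*
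$$
I\setminus\{s\}\in L(sw)\ \text{ if $s$ is a sink of $I$},\qquad I\in L(sw)\ \text{ otherwise}. \tag{$*$}
$$
The second case includes the case $s\notin I$.

**Lemma 3.** *If an acyclic set $K$ is a union of members of $L(w)$, then $K\in L(w)$.*

*Proof.* Induct on $|K|$, the empty case being trivial. Let $s$ be a sink of $K$. It is a sink of one of the given members, so $s\le w$. By $(*)$, the set $K\setminus\{s\}$ is a union of members of $L(sw)$. By induction $c_{K\setminus\{s\}}\le sw$, so $c_K=s\,c_{K\setminus\{s\}}\le w$. ∎

**Lemma 4.** *$J(w)$ is acyclic.*

*Proof.* Let $w$ be a shortest counterexample. For every generator $s\le w$, the set $J(sw)$ is acyclic, and by $(*)$ it contains $J(w)\setminus\{s\}$. It therefore cannot contain $s$. Using $(*)$ again for (ii), we conclude:

- (i) every generator $s\le w$ lies on every directed cycle in $J(w)$;
- (ii) every generator $s\le w$ is a sink of every member of $L(w)$ that contains it.

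Since $w\ne e$, we can fix a generator $s\le w$. By (i) there is an arrow $s\to t$ with $t$ in some $I\in L(w)$. By (ii), $I\cup\{s\}\notin L(w)$. Since $I$ and $\{s\}$ are in $L(w)$, Lemma 3 shows that $I\cup\{s\}$ contains a directed cycle.

Let $r$ be a sink of $I$. Then $r\le w$, so $r$ lies on this cycle by (i). The arrow of the cycle leaving $r$ can only be $r\to s$. A two-element set is acyclic, so $\{r,s\}\in L(w)$ by Lemma 3. But $r$ is not a sink of $\{r,s\}$, contradicting (ii). ∎

*Proof of Theorem 1.* By Lemmas 3 and 4, $L(w)$ is closed under unions. In particular it contains $\emptyset$ and $J(w)$. Given $Y,Z\in L(w)$ with $Z\not\subseteq Y$, take a reduced word for $c_Z$, and let $r$ be its first letter outside $Y$. The letters up to and including $r$ form a member of $L(w)$, whose union with $Y$ is $Y\cup\{r\}$. ∎

## 3. Reduction of Theorem 2 to the acyclic case

### Standard facts

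We use the following facts; see [BB, Chapters 2–4]. Nonempty subsets of $W$ have meets, and subsets with an upper bound have joins. Each $W_J$ is a lower set. We write $\lessdot$ for a cover in weak order.

Let $V$ have basis $(\alpha_s)_{s\in S}$, symmetric form $(\alpha_s,\alpha_t)=-2\cos(\pi/m(s,t))$, and $W$-action $s\beta=\beta-(\alpha_s,\beta)\alpha_s$. Write $[\beta]_s$ for the coefficient of $\alpha_s$ in $\beta$, and $V_J$ for the span of the $\alpha_s$ with $s\in J$. Every root is positive or negative, and $s$ permutes the positive roots other than $\alpha_s$.

Let $N(w)$ be the set of positive roots $\beta$ with $w^{-1}\beta<0$.

- For a reduced word $a_1\cdots a_k$ for $w$, the *root sequence* $\beta_i=a_1\cdots a_{i-1}\alpha_{a_i}$ lists $N(w)$ without repetition.
- $u\le w$ if and only if $N(u)\subseteq N(w)$.
- If $s\not\le u$, then $N(su)=\{\alpha_s\}\sqcup sN(u)$.
- $N(w_J)=N(w)\cap V_J$, and $(xw)_J=xw_J$ for $x\in W_J$.

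If some member of $A\subseteq W$ lies in $W_J$, then so does $\bigwedge A$, and hence
$$
\bigwedge A=\bigwedge_{a\in A}a_J. \tag{1}
$$

By (F2), left multiplication by $s$ is an order isomorphism from the upper set $\{w:w\ge s\}$ to its complement. So if $A$ is a nonempty set of elements above $s$, then $\bigwedge sA=s\bigwedge A$, and $\bigvee sA=s\bigvee A$ whenever $\bigvee A$ exists.

### The sorting procedure

Let $c$ be a word of distinct generators, possibly not all of them, and let $|c|$ be its length. In the subscripts of $W_c$, $V_c$ and $w_c$, the word stands for its set of letters. Put $\pi_c(w)=e$ if $c$ is empty. If $c=sd$ with $s\in S$, put
$$
\pi_{sd}(w)=\begin{cases}s\,\pi_{ds}(sw)&\text{if }s\le w,\\ \pi_d(w)&\text{if }s\not\le w.\end{cases}
$$

Unwinding this recursion gives the *run* of $c$ on $w$. Keep a queue, initially $c$, and an output $x\le w$, initially $e$. At each step remove the front letter $r$ and *test* the root $x\alpha_r$. The conditions
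$$
r\le x^{-1}w,\qquad x<xr\le w,\qquad x\alpha_r\in N(w),\qquad w^{-1}x\alpha_r<0
$$
are equivalent. If they hold, the letter and the root are *taken*: replace $x$ by $xr$ and put $r$ at the back of the queue. Otherwise they are *skipped*, and $r$ is discarded.

The taken letters form a reduced word for $\pi_c(w)\le w$, and the taken roots form its root sequence. The run depends only on $w_c$, since all tested roots lie in $V_c$. The runs on $w$ and on $\pi_c(w)$ coincide.

Following [R1], call $v$ *$c$-sortable* if it has a reduced word $z_1z_2\cdots z_k$ in which $z_1$ is a subword of $c$ and each $z_{i+1}$ is a subword of $z_i$. If $d$ is a subword of $c$, the $d$-sortable elements are thus the $c$-sortable elements of $W_d$.

Every run outputs a word of this form. Conversely, such a word for $c=sd$ either avoids $s$, or is $s$ followed by such a word for $ds$. By induction, *$v$ is $c$-sortable if and only if $\pi_c(v)=v$.*

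The next proposition is the acyclic case. It is due to Reading and Speyer [RS2], and we prove it in Section 4.

**Proposition 5.** *Let $c$ be a word of distinct generators.*

1. *If $v$ is $c$-sortable, so is $v_J$ for every $J\subseteq S$.*
2. *$\pi_c$ is order-preserving.*
3. *For $c$-sortable $v$, we have $\pi_c(w)=v$ if and only if $w^{-1}\gamma>0$ for every root $\gamma$ skipped in the run on $v$.*
4. *The meet of a nonempty set of $c$-sortable elements is $c$-sortable.*
5. *$\pi_c(\bigvee A)=\bigvee\pi_c(A)$ whenever $\bigvee A$ exists.*

**Lemma 6.** *Let $K$ be acyclic, and let $c$ be any reduced word for $c_K$. The $c$-sortable elements are the $\Omega$-sortable elements of $W_K$. If $J(w)\subseteq K$, then in the run on $w$ the first pass through $c$ takes exactly the letters of $J(w)$, and $\pi_c(w)=\pi^\Omega(w)$.*

*Proof.* An $\Omega$-sortable element of $W_K$ is $c$-sortable by definition. Conversely, suppose $v=c_{I_1}c_{I_2}\cdots$ is reduced with $K\supseteq I_1\supseteq I_2\supseteq\cdots$. Then $c_{I_1}\le v\in W_{I_1}$, so $J(v)=I_1$. Repeating this shows that $v$ is $\Omega$-sortable.

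Now let $J=J(w)\subseteq K$. Suppose the first pass has so far taken exactly the letters of $J$ that it has met. Let $x$ be their product and $r$ the next letter. If $r\in J$, then $x<xr\le c_J\le w$, so $r$ is taken. If $r$ is taken, the letters of $xr$ form a member of $L(w)$, so $r\in J$.

After this pass the queue is therefore a reduced word $c'$ for $c_J$, and
$$
\pi_c(w)=c_J\,\pi_{c'}(c_J^{-1}w)=c_J\,\pi_{c'}(c_J^{-1}w_J).
$$
Since $c_J^{-1}w_J\in W_J$, induction on length shows that this is $\pi^\Omega(w)$. ∎

### Proof of Theorem 2

*Part (a).* Let $c=c_{J(w)}$. If $y\le w$, then $J(y)\subseteq J(w)$. So $\pi^\Omega=\pi_c$ on the whole interval $[e,w]$, by Lemma 6. In particular $\pi^\Omega(w)$ is $\Omega$-sortable and lies below $w$. An $\Omega$-sortable $v\le w$ lies in $W_{J(v)}\subseteq W_c$, so $v=\pi_c(v)\le\pi_c(w)$ by Proposition 5(2).

*Joins in (b) and (c).* Take $w=\bigvee A$ in the previous paragraph. Proposition 5(5) gives $\pi^\Omega(w)=\bigvee\pi^\Omega(A)$. If all members of $A$ are $\Omega$-sortable, this says $\pi^\Omega(w)=w$.

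*Meets in (b) and (c).* Let $A$ be a nonempty set of $\Omega$-sortable elements. Choose $v\in A$ and put $J=J(v)$. For $a\in A$, the element $a_J$ is $c_{J(a)}$-sortable by Proposition 5(1), hence $c_J$-sortable by Lemma 6. By (1) and Proposition 5(4), $\bigwedge A$ is $\Omega$-sortable.

For any nonempty $A\subseteq W$, it follows that $\bigwedge\pi^\Omega(A)$ is an $\Omega$-sortable element below $\bigwedge A$. It is therefore below $\pi^\Omega(\bigwedge A)$. Monotonicity gives the reverse inequality.

*Part (d).* Put $J=J(v)$. By Lemma 6, applied pass by pass, the run of $c_{J\cup\{r\}}$ on $v$ skips the letter $r$ with root $x_r\alpha_r$.

If $\pi^\Omega(w)=v$, then $c_{J(w)}\le v\le w$, so $J(w)=J$. Hence $\pi_{c_{J\cup\{r\}}}(w)=v$ whenever $J\cup\{r\}$ is acyclic. Proposition 5(3) gives $r\not\le x_r^{-1}w$.

Conversely, assume these conditions. Those with $r\in J$ give $\pi_{c_J}(w)=v$ by Proposition 5(3), so $J\in L(w)$. If $J\ne J(w)$, Theorem 1 gives $r\notin J$ with $J\cup\{r\}\in L(w)$. Then $x_r<x_rr\le c_{J\cup\{r\}}\le w$, contrary to assumption. So $J=J(w)$ and $\pi^\Omega(w)=\pi_{c_J}(w)=v$. ∎

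## 4. Proof of Proposition 5

Everything is trivial for the empty word, so write $c=sd$ throughout.

### The sign rule

The *Euler form* $E_c$ on $V_c$ is the bilinear form with
$$
E_c(\alpha_r,\alpha_t)=\begin{cases}0&\text{if $r$ precedes $t$ in $c$},\\ 1&\text{if }r=t,\\ (\alpha_r,\alpha_t)&\text{if $r$ follows $t$ in $c$}.\end{cases}
$$
Then $E_c(\beta,\gamma)+E_c(\gamma,\beta)=(\beta,\gamma)$, so $E_c(\beta,\beta)=1$ for roots $\beta$. Both $E_{sd}$ and $E_{ds}$ restrict to $E_d$. The definition gives
$$
E_{sd}(\alpha_s,\beta)=E_{ds}(\beta,\alpha_s)=[\beta]_s,\qquad
E_{sd}(\beta,\alpha_s)=E_{ds}(\alpha_s,\beta)=-[s\beta]_s. \tag{2}
$$
Moreover,
$$
E_{sd}(s\beta,s\gamma)=E_{ds}(\beta,\gamma). \tag{3}
$$
If $\beta$ or $\gamma$ is $\alpha_s$, this follows at once from (2). If $\beta,\gamma\in V_d$, then (2) gives $E_{sd}(s\beta,\alpha_s)=0=E_{sd}(\alpha_s,\gamma)$, so $E_{sd}(s\beta,s\gamma)=E_{sd}(s\beta,\gamma)=E_d(\beta,\gamma)$. Bilinearity gives (3) in general.

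**Lemma 7.** *Suppose $\gamma$ is tested before $\beta$ in a run of $c$ on $w$. If $\gamma$ is skipped, then $E_c(\gamma,\beta)=0$. If $\beta$ is taken, then $E_c(\beta,\gamma)\le0$.*

*Proof.* Let $x$ be the output and $q$ the queue just before $\gamma=x\alpha_r$ is tested, so $q$ begins with $r$. Then $\beta=x\lambda$ for a root $\lambda\in V_q$. By restriction at each earlier skip and (3) at each earlier take, $E_c(x\mu,x\nu)=E_q(\mu,\nu)$ for $\mu,\nu\in V_q$. So (2) gives
$$
E_c(\gamma,\beta)=[\lambda]_r,\qquad E_c(\beta,\gamma)=-[r\lambda]_r .
$$
If $\gamma$ is skipped, the letter $r$ never appears again, so $[\lambda]_r=0$.

If $\beta$ is taken, it is a positive root outside $N(x)$, so $\lambda>0$. Also $\beta\ne\gamma$, since the taken roots are distinct elements of $N(w)$ and the skipped roots lie outside $N(w)$. Hence $\lambda\ne\alpha_r$, and $r\lambda>0$. ∎

### Part 1: restriction

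Call a reduced word *$c$-ordered* if its letters occur in $c$ and its root sequence satisfies $E_c(\beta_j,\beta_i)\le0$ for all $i<j$. By Lemma 7, every $c$-sortable $v$ has such a word.

So does $v_J$. As $x$ runs through the prefixes of the word for $v$, the set $N(x_J)$ grows by at most one root at a time. The distinct elements $x_J$ therefore form a chain of covers from $e$ to $v_J$. This gives a reduced word for $v_J$ whose root sequence is a subsequence of the original one.

It remains to show that an element $u$ with a $c$-ordered word $a_1\cdots a_k$ is $c$-sortable. Induct on $k+|c|$. If $s$ does not occur, the word is $d$-ordered and we are done. Otherwise let $a_j$ be the first $s$. Telescoping gives
$$
\beta_j=\alpha_s+\sum_{i<j}b_i\beta_i,\qquad b_i=-(\alpha_{a_i},\alpha_s)\ge0 .
$$
Therefore
$$
1=E_c(\beta_j,\beta_j)\le E_c(\beta_j,\alpha_s)=-[s\beta_j]_s .
$$
This forces $\beta_j=\alpha_s$, so every $b_i$ vanishes and $s$ commutes with $a_1,\dots,a_{j-1}$. Deleting $a_j$ thus gives a reduced word for $su$, with root sequence $(s\beta_i)_{i\ne j}$. By (3) this word is $ds$-ordered. By induction, $\pi_c(u)=s\,\pi_{ds}(su)=u$. ∎

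### Part 2: monotonicity

**Lemma 8.** *Suppose $sw\lessdot w$ and $s\le\pi_{ds}(w)$. Then $u=\pi_{ds}(sw)$ satisfies $u\lessdot su=\pi_c(w)$.*

*Proof.* We have $N(w)=N(sw)\sqcup\{\alpha_s\}$. The runs of $ds$ on $w$ and on $sw$ differ, since only the first has output above $s$. At their first difference the tested root $x\alpha_r$ must be $\alpha_s$, and the run on $sw$ skips it. Thus $sx=xr$. Comparing the inversion sets of $sx$ and $xr$ gives $sN(x)=N(x)$.

Let $\beta$ be taken later in the run on $sw$. By Lemma 7 and (2),
$$
E_{ds}(\alpha_s,\beta)=0,\qquad 0\ge E_{ds}(\beta,\alpha_s)=[\beta]_s\ge0 .
$$
So $(\alpha_s,\beta)=0$ and $s\beta=\beta$. Hence $sN(u)=N(u)$, and $N(su)=N(u)\sqcup\{\alpha_s\}$. ∎

We prove that $y\le w$ implies $\pi_c(y)\le\pi_c(w)$ by induction on $\ell(w)+|c|$. We may assume $y\lessdot w$. If $s\not\le w$, apply induction to $d$. If $s\le y$, apply induction to $ds$ and $sy\le sw$, and multiply by $s$. In the remaining case, (F3) gives $y=sw$.

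We check that $s\le\pi_{ds}(w)$. Let $r$ be the first letter of $ds$ with $r\le w$. If $r=s$, the claim is clear. Otherwise $z=w_{\{r,s\}}$ lies above both $r$ and $s$. It has an alternating reduced word $rsr\cdots$, so it is $ds$-sortable. The runs of $ds$ on $z$ and on $w$ both skip the letters before $r$ and then take $r$, leaving the same queue $q$. By induction and (F2),
$$
s\le z=r\,\pi_q(rz)\le r\,\pi_q(rw)=\pi_{ds}(w).
$$

Finally, $\pi_c(y)=\pi_d(y)$ is a $ds$-sortable element below $y$. Induction and Lemma 8 give
$$
\pi_c(y)\le\pi_{ds}(y)\lessdot\pi_c(w). \qquad ∎
$$

### Part 3: fibers

If $\pi_c(w)=v$, the runs on $w$ and $v$ coincide, so $w^{-1}\gamma>0$ for each skipped root $\gamma$. For the converse, induct on $\ell(v)+|c|$.

If $s\not\le v$, the skipped roots are $\alpha_s$ and those of the run of $d$ on $v$. So $s\not\le w$, and $\pi_c(w)=\pi_d(w)=v$.

If $s\le v$, the skipped roots are the images under $s$ of those of the run of $ds$ on $sv$. So $\pi_{ds}(sw)=sv$. Since $s$ is $ds$-sortable and $s\not\le sv$, Part 2 gives $s\not\le sw$. Hence $s\le w$ and $\pi_c(w)=v$. ∎

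### Part 4: meets

Let $A$ be a nonempty set of $c$-sortable elements. Induct on $|c|+\min_{a\in A}\ell(a)$.

If every $a\in A$ lies above $s$, then $\bigwedge sA$ is $ds$-sortable, so $\bigwedge A=s\bigwedge sA$ is $c$-sortable. Otherwise some member of $A$ lies in $W_d$, and $\bigwedge A=\bigwedge_{a\in A} a_d$ by (1). Each $a_d$ is $d$-sortable by Part 1, so induction applies. ∎

### Part 5: joins

**Lemma 9.** *If $sw\lessdot w$, then $\pi_c(w)=s\vee\pi_d(w)$.*

*Proof.* Put $p=\pi_c(w)$. By Part 2, $p\ge s\vee\pi_d(w)$. Part 2 also gives $s\le\pi_{ds}(w)$, so $sp\lessdot p$ by Lemma 8.

Suppose $s\vee\pi_d(w)\le y\lessdot p$, and write $N(p)=N(y)\sqcup\{\beta\}$. Then $\beta\ne\alpha_s$. Since $\pi_c(y)\ne p$, Part 3 gives a root $\gamma$ skipped in the run on $p$ with $y^{-1}\gamma<0$ and $p^{-1}\gamma>0$. The only possibility is $\gamma=-\beta$. The same argument with $sp$ in place of $y$ shows that $-\alpha_s$ is skipped.

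By Lemma 7, one of $E_c(\alpha_s,\beta)$ and $E_c(\beta,\alpha_s)$ is zero. The roots $\alpha_s$ and $\beta$ come from distinct lower covers of $p$, so $-p^{-1}$ sends them to distinct simple roots. Hence the sum of the two values is $(\alpha_s,\beta)\le0$.

It follows that $[\beta]_s=E_c(\alpha_s,\beta)\le0$. So $\beta\in V_d$, and $\beta\in N(p_d)$. But Parts 1 and 2 give $p_d\le\pi_d(w)\le y$, a contradiction. ∎

Let $w=\bigvee A$, and induct on $\ell(w)+|c|$. If $s\not\le w$, then $\pi_c=\pi_d$ on $[e,w]$ and we are done. So suppose $s\le w$. Some member of $A$ lies above $s$, since otherwise (F3) would make $sw$ an upper bound for $A$. Hence $s\le\bigvee\pi_c(A)$.

Consider $a\in A$ with $s\not\le a$, and put $a'=s\vee a\le w$. Choose $y$ with $a\le y\lessdot a'$. Then $s\not\le y$, so $y=sa'$ by (F3). Lemma 9 and induction give
$$
\pi_c(a')=s\vee\pi_d(s\vee a)=s\vee\pi_d(a)=s\vee\pi_c(a).
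$$
So replacing each such $a$ by $a'$ changes neither $\bigvee A$ nor $\bigvee\pi_c(A)$. We may therefore assume that every member of $A$ lies above $s$. Then $sw=\bigvee sA$, and induction gives
$$
\pi_c(w)=s\,\pi_{ds}(sw)=s\bigvee_{a\in A}\pi_{ds}(sa)=\bigvee_{a\in A}\pi_c(a).
$$
This completes the proof of Proposition 5, and with it the proof of Theorem 2. ∎

## References

Statement numbers in [RS1] refer to the arXiv version.

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[D] T. Denton, *Canonical decompositions of affine permutations, affine codes, and split $k$-Schur functions*, arXiv:1204.2591.

[IT] C. Ingalls and H. Thomas, *Noncrossing partitions and representations of quivers*, Compos. Math. 145 (2009); arXiv:math/0612219.

[L] T. Lam, *Affine Stanley symmetric functions*, Amer. J. Math. 128 (2006), 1553–1586.

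[MT] Y. Mizuno and H. Thomas, *Torsion pairs for quivers and the Weyl groups*, arXiv:1804.02148.

[R1] N. Reading, *Clusters, Coxeter-sortable elements and noncrossing partitions*, Trans. Amer. Math. Soc. 359 (2007), 5931–5958.

[R2] N. Reading, *Sortable elements and Cambrian lattices*, Algebra Universalis 56 (2007); arXiv:math/0512339.

[RS1] N. Reading and D. E. Speyer, *Sortable elements for quivers with cycles*, Electron. J. Combin. 17 (2010), R90; arXiv:0907.2849.

[RS2] N. Reading and D. E. Speyer, *Sortable elements in infinite Coxeter groups*, Trans. Amer. Math. Soc. 363 (2011), 699–761; arXiv:0803.2722.
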